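\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\db}{\bar\partial}

\title{\bf Stable determination of a Winkler--Pasternak foundation in a nanoplate:
seven loads suffice, two do not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\noindent
A clamped isotropic nanoplate rests on a Winkler--Pasternak foundation whose two
coefficients are unknown functions. We prove that the interior deflections produced by
concentrated forces at \emph{any} seven distinct points determine both coefficients,
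with H\"older stability. No sign or non-degeneracy condition is imposed on the
deflections, and the coefficients need not be known anywhere. For the classical
Kirchhoff--Love plate five forces are enough. Two forces may fail to determine the
coefficients, even for a homogeneous plate on a homogeneous foundation. This answers
in the negative a question of Alessandrini, Morassi, Rosset, Sincich and Vessella. We
also prove a local uniqueness theorem for arbitrary independent deflections, in which
the numbers seven and five are optimal.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020)}: Primary 35R30;
Secondary 35J30, 35B60, 74K20.

\medskip
\noindent\textbf{Key words}: Elastic nanoplate, Winkler--Pasternak foundation,
interior data, H\"older stability, non-uniqueness.

\section{Introduction}

The response of a thin structure lying on a deformable support depends on properties of
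the support that can rarely be measured directly. This is the case for a nanoplate glued
to a substrate, as it is for a slab on soil. Winkler's model replaces the support by
independent springs of stiffness $\kappa\ge0$. The Winkler--Pasternak model couples
neighbouring springs through a shear layer of stiffness $p\ge0$ \cite{Ke}. If a unit
force acts at the point $P$ of a clamped nanoplate with middle surface
$\Omega\subset\R^2$, the deflection $w\in H^3_0(\Omega)$ solves
\begin{equation}\label{intro}
\dv\dv(\mathbb P\nabla^2w)-\dv\dv\dv(\mathbb Q\nabla^3w)-\dv(p\nabla w)+\kappa w
=\delta_P\quad\text{in }\Omega .
\end{equation}
The tensors $\mathbb P$, $\mathbb Q$ come from strain gradient elasticity
\cite{Lam,AMRSV} and are known. Omitting $\mathbb Q$ and taking $w\in H^2_0(\Omega)$
gives the Kirchhoff--Love plate. We denote the order of the equation by $2m$, so that
$m=3$ for nanoplates and $m=2$ for plates.

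For $p=0$, one deflection measured in $\Omega$ determines $\kappa$ with H\"older
stability. This was proved for plates by Alessandrini, Morassi, Rosset and Vessella
\cite{AMRV}, and for nanoplates by the same authors with Sincich \cite{AMRSV}. In the
last section of \cite{AMRSV} they ask whether the deflections due to two concentrated
forces determine both $\kappa$ and $p$ in a stable way, and they point out that
uniqueness is open as well. We know of no earlier uniqueness theorem for two variable
coefficients from a fixed number of concentrated forces.

We prove three results, each for $m=2$ and $m=3$.
\begin{enumerate}
\item \emph{Any $2m+1$ concentrated forces suffice} (Theorem \ref{stab}). Let
$P_1,\dots,P_{2m+1}$ be distinct points of $\Omega$. If the corresponding deflections
for two foundations $(\kappa,p)$ and $(\tilde\kappa,\tilde p)$ differ by at most
$\epsilon$ in $L^2(\Omega)$, then
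\[
\|\kappa-\tilde\kappa\|_{L^\infty(\Omega_\sigma)}+\|p-\tilde p\|_{L^\infty(\Omega_\sigma)}
\le C\epsilon^\beta ,
\]
where $\Omega_\sigma$ is the set of points at distance greater than $\sigma>0$ from
$\partial\Omega$. The constants are uniform over all foundations that satisfy an a
priori bound in $C^{2m+1}$. The number of forces does not depend on that bound.
\item \emph{Two concentrated forces do not suffice} (Theorem \ref{two}). For a
symmetrically loaded homogeneous plate or nanoplate with $p$ constant and $\kappa$
constant and large, an infinite-dimensional family of smooth positive foundations
produces exactly the same two deflections.
\item \emph{For arbitrary deflections the exact number is $2m+1$} (Theorems \ref{local}
and \ref{six}). Any $2m+1$ linearly independent solutions of the homogeneous equation,
together with the value of $p$ at one point, determine $(\kappa,p)$. With $2m$ solutions
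this is false.
\end{enumerate}

The closest earlier work on two coefficients concerns the second order equation
$-\dv(p\nabla w)+\kappa w=0$ of quantitative photoacoustics. There one eliminates
$\kappa$ from two solutions and obtains a transport equation for $p$ along the field
$w_1\nabla w_2-w_2\nabla w_1$ \cite{BU,BR}. H\"older stability is known for well chosen
boundary data \cite{ADFV} and for two point sources \cite{BCT}. These arguments use a
solution without zeros, which in particular excludes closed orbits of the field
\cite{CHS}. Plate deflections can change sign \cite{GGS}, and we shall see that closed
orbits do occur. Another approach enforces non-degeneracy of the solutions by means of
specially constructed, generic or random data \cite{BU2,AC,Alb}. The recent results of
\cite{ASS} on a single random experiment concern finite-dimensional classes of unknowns.
In Theorem \ref{stab} the unknowns are functions, and no position of the forces is
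excluded.

Our method is the following. Put $q=p-\tilde p$ and $h=\kappa-\tilde\kappa$. A deflection
common to the two foundations solves an equation of order $2m$ and also the equation
$\dv(q\nabla w)=hw$. Where $q\neq0$ we divide the first operator by the second. By
isotropy the remainder has order at most $m$, and its leading coefficient is
$\mathcal D(|q|^{-1/2})$ for a \emph{linear} operator $\mathcal D$ that depends only on
the plate. Where this coefficient is not zero, the two equations have at most $2m$
independent common solutions. Hence $2m+1$ measurements force
$\mathcal D(|q|^{-1/2})=0$. Since $|q|^{-1/2}$ is real, this complex equation is a system
of finite type, whose solutions cannot blow up. So $q$ vanishes either everywhere or
nowhere, and the singularity of $w$ under a concentrated force rules out the second case.

To make these steps quantitative we combine interpolation with a polynomial lower bound
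for solutions, a scheme that comes from \cite{Al,AMRV,AMRSV}. Quantitative unique
continuation for nanoplates was established in \cite{MRSV}. We need a version that is
uniform near the loaded points, and we derive it from the classical similarity principle.

The notation is fixed in Section \ref{sec-not}, and the direct problem is studied in
Section \ref{sec-dir}. Section \ref{sec-inv} contains the stability and uniqueness
theorems, and Section \ref{sec-non} the counterexamples.

\section{Notation}\label{sec-not}

All quantities are dimensionless. We write $B_r(x)$ for the open disc of centre $x$ and
radius $r$, and $\Omega_\sigma=\{x\in\Omega:\dist(x,\partial\Omega)>\sigma\}$. We identify
$x\in\R^2$ with $z=x_1+ix_2$ and set
\[
\partial=\tfrac12(\partial_{x_1}-i\partial_{x_2}),\qquad
\db=\tfrac12(\partial_{x_1}+i\partial_{x_2}),\qquad D^{jk}=\partial^j\db^k .
\]
Thus $\Delta=4\partial\db$, and $D^{kj}w=\overline{D^{jk}w}$ for real $w$. Solutions are
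real valued unless stated otherwise.

The norm of $C^n(U)$ is the sum of the suprema of the derivatives of order at most $n$.
The letters $C\ge1$, $K\ge1$ and $\theta\in(0,1)$ denote constants that may change from
line to line. By \emph{interpolation} we mean the Gagliardo--Nirenberg inequality
\begin{equation}\label{interp}
\|f\|_{C^n(U)}\le C_U\|f\|_{L^2(U)}^{\theta}\|f\|_{C^{n+1}(U)}^{1-\theta},
\qquad \theta=\theta(n),
\end{equation}
on a smooth bounded domain $U$. If $U$ is a disc of radius $\tau\le1$, scaling gives
$C_U\le C\tau^{-K}$.

\section{The direct problem}\label{sec-dir}

Let $\Omega\subset\R^2$ be a bounded domain and $m\in\{2,3\}$. We denote by
$L=L_{\kappa,p}$ the operator on the left of \eqref{intro}, without the term in
$\mathbb Q$ if $m=2$. We make three assumptions.

\medskip
\noindent\textit{i) Isotropy.} On fully symmetric tensors,
\[
\mathbb PX\cdot X'=\alpha_2X\cdot X'+\alpha_2'\tr X\tr X',\qquad
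\mathbb QX\cdot X'=\alpha_3X\cdot X'+\alpha_3'\tr X\cdot\tr X' ,
\]
where $\alpha_n,\alpha_n'$ are functions of $x$, and the trace of a third order tensor is
the vector $(\sum_jX_{ijj})_i$. This includes the model of \cite{AMRSV}, where our
$\mathbb P$ is called $\mathbb P+\mathbb P^h$ and $\alpha_3=5b_1$, $\alpha_3'=b_0-3b_1$.

In complex notation the bilinear form of the bending energy has density
$\sum_{2\le j+k\le m}c_{jk}D^{jk}w\,D^{kj}v$, where $c_{jk}=c_{kj}$ and
\[
c_{20}=4\alpha_2,\quad c_{11}=8\alpha_2+16\alpha_2',\quad
c_{30}=8\alpha_3,\quad c_{21}=24\alpha_3+32\alpha_3' .
\]
Prescribing isotropic tensors is therefore the same as prescribing the real functions
$c_{jk}$, and
\begin{equation}\label{Lc}
Lw=\sum_{2\le j+k\le m}(-1)^{j+k}D^{kj}\big(c_{jk}D^{jk}w\big)-\dv(p\nabla w)+\kappa w .
\end{equation}

\noindent\textit{ii) Strong convexity.} $c_{jk}\ge\lambda>0$ in $\Omega$ for
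$2\le j+k\le m$.

\medskip
\noindent\textit{iii) Regularity.} The functions $c_{jk}$, $\kappa$, $p$ have norm at
most $M$ in $C^{2m+1}(\Omega)$, and $\kappa,p\ge0$. Such a pair $(\kappa,p)$ is called
\emph{admissible}.

\medskip
Each term of \eqref{Lc} contains at most $m$ derivatives $\partial$ and at most $m$
derivatives $\db$. By the Leibniz rule,
\begin{equation}\label{La}
L=\sum_{j,k=0}^ma_{jk}D^{jk},\qquad a_{kj}=\overline{a_{jk}},\qquad
\|a_{jk}\|_{C^{m+1}(\Omega)}\le C,\qquad |a_{mm}|\ge\lambda .
\end{equation}
This is the only consequence of isotropy used in the proofs of Theorems \ref{stab} and
\ref{local}.

Let $N=2m+1$. The forces act, one at a time, at points $P_1,\dots,P_N$ such that
\begin{equation}\label{points}
P_i\in\Omega_d,\qquad |P_i-P_j|\ge d\quad(i\ne j),
\end{equation}
for some $d\in(0,1]$. In this section the constants depend only on $\Omega,\lambda,M,d$.

\begin{prop}\label{direct}
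There is a unique $w_i\in H^m_0(\Omega)$ with $Lw_i=\delta_{P_i}$, and
$\|w_i\|_{H^m(\Omega)}+\|w_i\|_{L^\infty(\Omega)}\le C$. Moreover, every weak solution of
$Lw=0$ in a disc $B_r(x)\subset\Omega$, $r\le1$, is of class $C^{2m+2}$ and satisfies
\begin{equation}\label{schauder}
\sup_{B_{r/2}(x)}|\nabla^nw|\le Cr^{-n}\sup_{B_r(x)}|w|,\qquad n\le 2m+2 .
\end{equation}
\end{prop}

\begin{proof}
The bilinear form of $L$ is bounded and coercive on $H^m_0(\Omega)$, and this space
embeds in $C^0(\overline\Omega)$. The first claim follows from the Lax--Milgram theorem.
The principal part of $L$ is $4^{-m}a_{mm}\Delta^m$ and its coefficients are bounded in
$C^3$. The second claim is thus interior regularity together with the rescaled Schauder
estimate \cite{ADN}.
\end{proof}

\begin{lem}\label{pole}
Let $w=\sum_j\xi_jw_j$ with $\xi\in\R^N$, $|\xi|\le1$, and let
$\gamma_i=1/(\pi a_{mm}(P_i))$. On $B=B_{d/4}(P_i)$ we have
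\[
\Big\|D^{m,m-1}w-\frac{\xi_i\gamma_i}{z-P_i}\Big\|_{L^4(B)}
+\sum_{n\le 2m-2}\|\nabla^nw\|_{L^4(B)}\le C .
\]
\end{lem}

\begin{proof}
The function $E=2((m-1)!)^{-2}|z|^{2m-2}\log|z|$ satisfies $D^{m,m-1}E=1/z$ and
$D^{mm}E=\pi\delta_0$. Its derivatives of order $2m-1$ are $O(|z|^{-1})$, and those of
lower order are in $L^4_{\rm loc}$. Put $R=w-\xi_i\gamma_iE(\cdot-P_i)$. In
$B_{d/2}(P_i)$ the Dirac masses in $LR$ cancel, so $|LR|\le C|z-P_i|^{-1}$ there. Also
$R$ is bounded in $H^m(B_{d/2}(P_i))$. The interior $L^{4/3}$ estimate \cite{ADN} bounds
$R$ in $W^{2m,4/3}(B)$, which embeds in $W^{2m-1,4}(B)$.
\end{proof}

\section{The inverse problem}\label{sec-inv}

We call $\Omega$, $\lambda$, $M$, $d$ the \emph{a priori data}. Throughout this section
the tensors satisfy \textit{i)--iii)}, the pairs $(\kappa,p)$ and
$(\tilde\kappa,\tilde p)$ are admissible, $L=L_{\kappa,p}$ and
$\tilde L=L_{\tilde\kappa,\tilde p}$.

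\begin{theo}[H\"older stability]\label{stab}
Let $P_1,\dots,P_{2m+1}$ satisfy \eqref{points}, and let
$w_i,\tilde w_i\in H^m_0(\Omega)$ solve $Lw_i=\tilde L\tilde w_i=\delta_{P_i}$. If
\[
\|w_i-\tilde w_i\|_{L^2(\Omega)}\le\epsilon,\qquad i=1,\dots,2m+1,
\]
then for every $\sigma>0$
\begin{equation}\label{main}
\|\kappa-\tilde\kappa\|_{L^\infty(\Omega_\sigma)}+\|p-\tilde p\|_{L^\infty(\Omega_\sigma)}
\le C\epsilon^\beta ,
\end{equation}
where $C>0$ and $\beta\in(0,1)$ depend only on the a priori data and on $\sigma$. In
particular, the $2m+1$ deflections determine $\kappa$ and $p$ in all of $\Omega$.
\end{theo}

\begin{theo}[Local uniqueness]\label{local}
Suppose that the equations $Lw=0$ and $\tilde Lw=0$ have $2m+1$ linearly independent
common solutions in $H^m_{\rm loc}(\Omega)$, and that $p=\tilde p$ at one point of
$\Omega$. Then $\kappa=\tilde\kappa$ and $p=\tilde p$ in $\Omega$.
\end{theo}

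The condition at one point cannot be dropped in Theorem \ref{local}. Indeed, for a
homogeneous plate with $\kappa=0$, harmonic functions are solutions for every constant
$p$.

Before proving the theorems we establish a lower bound for the deflections and two
propositions on the difference of the foundations. We may assume $\sigma\le d/2$. Fix a
smooth connected open set $G$ with $\Omega_{\sigma/2}\subset G\Subset\Omega$, and put
\[
R_0=\tfrac14\dist(G,\partial\Omega)\le\sigma/8,\qquad
\rho(x)=\min\{R_0,|x-P_1|,\dots,|x-P_N|\}.
\]
From now on, constants depend only on the a priori data and on $G$.

\subsection{A lower bound for the deflections}

To a real solution of $Lw=0$ we associate the vector
\[
Y=\big(D^{jk}w\big)_{0\le j\le m,\ 0\le k\le m-1}.
\]
Each $D^{jk}w$ with $j,k\le m$ and $(j,k)\ne(m,m)$ is a component of $Y$ or of
$\overline Y$. By \eqref{La}, $D^{mm}w$ is a combination of these with bounded
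coefficients. Hence
\begin{equation}\label{dbar}
|\db Y|\le C_0|Y| ,
\end{equation}
with $C_0\ge1$ depending only on the a priori data. The next lemma is the similarity
principle of Carleman, Bers and Vekua in its known version for systems
\cite{Ve,FHS}. We include its short proof.

\begin{lem}\label{simil}
Let $B$ be a disc of radius $R\le1/(8C_0)$. Let $Z\in L^4(B;\C^n)$ be of class $C^1$ and
satisfy $|\db Z|\le C_0|Z|$ outside a finite set. Then $Z$ extends continuously to $B$,
and there is a holomorphic $F:B\to\C^n$ with $\frac23|F|\le|Z|\le\frac43|F|$.
\end{lem}

\begin{proof}
Write $\db Z=\mathcal AZ$, with $\mathcal A=|Z|^{-2}(\db Z)Z^*$ where $Z\neq0$ and
$\mathcal A=0$ elsewhere. The operator norm of $\mathcal A$ is at most $C_0$. The Cauchy
transform $\mathcal T$ of $B$ has norm at most $2R$ on $L^\infty(B)$. So the equation
$S=I+\mathcal T(\mathcal AS)$ has a matrix solution with $\|S-I\|\le1/3$. This solution
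is continuous, belongs to $W^{1,4}(B)$ and satisfies $\db S=\mathcal AS$. Then
$F=S^{-1}Z$ is holomorphic outside the finite set. Its singularities are removable
because $F\in L^4(B)$.
\end{proof}

By \eqref{dbar} and Lemma \ref{simil}, near each point $Y$ either vanishes identically or
has only isolated zeros. Consequently,
\begin{equation}\label{ucp}
\text{a solution of $Lw=0$ in $\Omega$ that vanishes on a disc vanishes in $\Omega$.}
\end{equation}

\begin{prop}\label{lower}
Let $w=\sum_i\xi_iw_i$ with $|\xi|=1$. For $x\in G$ and $0<r\le\rho(x)$,
\[
\sup_{B_r(x)}|w|\ge r^K/C .
\]
\end{prop}

\begin{proof}
Let $Z=\prod_{i=1}^N(z-P_i)\,Y$. Then $|\db Z|\le C_0|Z|$ outside the points $P_i$. By
Lemma \ref{pole} and \eqref{schauder}, $\|Z\|_{L^4(B_{R_0}(x))}\le C$ for all $x\in G$.

Put $R=\min\{R_0,1/(8C_0)\}$ and $\mathcal M(x,r)=\sup_{B_r(x)}|Z|$, and apply Lemma
\ref{simil} in $B_R(x)$. The mean value property of $F$ gives $\mathcal M(x,R/2)\le C$.
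Hadamard's three circles theorem for $F$ then gives
\begin{equation}\label{three}
\mathcal M(x,R/4)\le C\,\mathcal M(x,r)^{1/\log_2(R/2r)},\qquad x\in G,\quad 0<r\le R/8 .
\end{equation}

Choose $i$ with $|\xi_i|\ge N^{-1/2}$. The function $(z-P_i)D^{m,m-1}w$ is continuous at
$P_i$. By Lemma \ref{pole} its value there is $\xi_i\gamma_i$, since $1/(z-P_i)$ is not
in $L^4$. Hence $|Z(P_i)|\ge1/C$.

Join $x$ to $P_i$ by points $x_0=x,\dots,x_n=P_i$ of $G$, with $|x_{l+1}-x_l|\le R/8$ and
$n\le C$. By \eqref{three},
\[
\mathcal M(x_{l+1},R/8)\le\mathcal M(x_l,R/4)\le C\mathcal M(x_l,R/8)^{1/2}.
\]
It follows that $\mathcal M(x,R/4)\ge1/C$. Inserting this in \eqref{three} we get
$\mathcal M(x,r)\ge r^K/C$ for $r\le R/8$, and by monotonicity for $r\le R_0$. Finally,
for $r\le\rho(x)$, estimate \eqref{schauder} gives
$\mathcal M(x,r/2)\le Cr^{1-2m}\sup_{B_r(x)}|w|$.
\end{proof}

\subsection{The difference of two foundations}

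Set
\[
q=p-\tilde p,\qquad h=\kappa-\tilde\kappa,\qquad Aw=\dv(q\nabla w)-hw ,
\]
so that $\tilde L=L+A$. On the open set $\{q\ne0\}$ define
\[
u=|q|^{-1/2},\qquad \mathcal Du=\sum_{k=0}^ma_{mk}\db^ku .
\]
Since $\db u=-u\,\db q/(2q)$, we have $\mathcal Du=uq^{-m}\Theta$. Here $\Theta$ is a
universal polynomial in the functions $a_{mk}$ and $q,\db q,\dots,\db^mq$, so it is
defined in all of $\Omega$. The function $\Psi=q\Theta$ satisfies
\begin{equation}\label{Psi}
\|\Psi\|_{C^{m+1}(\Omega)}\le C,\qquad |\Psi|\le C|q|,\qquad
\mathcal Du=uq^{-m-1}\Psi\quad\text{where }q\ne0 .
\end{equation}

The following proposition is the main step. It says, in a quantitative form, that near a
point where $\Psi\neq0$ the equations $Lw=0$ and $Aw=0$ have at most $2m$ independent
common solutions.

\begin{prop}\label{count}
Let $0<\tau\le1$, $B_\tau(x_0)\subset\Omega$ and $|\Psi(x_0)|\ge\tau$. Let
$w_1,\dots,w_{2m+1}$ be any solutions of $Lw=0$ in $B_\tau(x_0)$. There are a unit vector
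$\xi\in\R^{2m+1}$ and a radius $r\in[\tau^K/C,\tau]$ such that $w=\sum_i\xi_iw_i$
satisfies
\[
\sup_{B_r(x_0)}|w|\le C\tau^{-K}\|Aw\|_{C^{2m-1}(B_{\tau/2}(x_0))}.
\]
\end{prop}

\begin{proof}
In this proof $X\lesssim X'$ means $X\le C\tau^{-K}X'$. By \eqref{Psi} there is a disc
$B=B_{\tau/C}(x_0)\subset B_{\tau/2}(x_0)$ on which $|\Psi|\ge\tau/2$ and
$|q|\ge\tau/C$. All norms below are taken on $B$. With $t=\mathcal Du$ we have
\[
\|u\|_{C^{2m+1}}+\|1/u\|_{C^{2m+1}}+\|1/t\|_{C^0}\lesssim1 .
\]
Let $w$ be any real combination of the $w_i$, and put $\eta=\|Aw\|_{C^{2m-1}}$.

\emph{Step 1: division of $L$ by $A$.} We use the Liouville substitution $w=uv$. Since
$\dv(q\nabla(uv))=qu\big(\Delta v-u\Delta(1/u)\,v\big)$, the real function $v$ solves
\begin{equation}\label{schr}
\partial\db v=\Gamma v+g,\qquad
\Gamma=\frac14\Big(u\Delta\frac1u+\frac hq\Big),\qquad g=\frac{Aw}{4qu}.
\end{equation}
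Here $\|\Gamma\|_{C^{2m-1}}\lesssim1$ and $\|g\|_{C^{2m-1}}\lesssim\eta$.

For $1\le j,k\le m$ we have $D^{jk}v=D^{j-1,k-1}(\Gamma v+g)$. By induction on $j+k$,
this is a linear combination of
\[
\partial^nv\ \ (0\le n<j),\qquad \db^nv\ \ (0\le n<k),\qquad
\text{the derivatives of $g$ of order $\le j+k-2$}.
\]
The coefficients are polynomials in the derivatives of $\Gamma$ of order at most
$j+k-2\le2m-2$. Let us call an expression
\[
\sum_{n=0}^{m-1}\big(f_n\partial^nv+f_n'\db^nv\big)+g_1,\qquad
\|f_n\|_{C^1}+\|f_n'\|_{C^1}\lesssim1,\quad \|g_1\|_{C^1}\lesssim\eta ,
\]
a \emph{lower order term}. We have shown that $D^{jk}v$ is a lower order term whenever
$1\le j,k\le m$.

By \eqref{La} and the Leibniz rule, $0=L(uv)=\sum_{j,k=0}^mb_{jk}D^{jk}v$ with
$\|b_{jk}\|_{C^1}\lesssim1$ and
\[
b_{m0}=\sum_{k=0}^ma_{mk}\db^ku=t,\qquad b_{0m}=\bar t .
\]
Every summand with $(j,k)\ne(m,0),(0,m)$ is a lower order term. Therefore
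\begin{equation}\label{rem}
t\,\partial^mv+\bar t\,\db^mv=\text{a lower order term}.
\end{equation}

\emph{Step 2: a closed system.} Let $J=(v,\partial v,\dots,\partial^mv)$. We claim that
\begin{equation}\label{closed}
|\nabla J|\lesssim|J|+\eta\qquad\text{in }B .
\end{equation}
Since $v$ is real, $|\db^nv|=|\partial^nv|\le|J|$ for $n\le m$. By Step 1,
$|D^{n1}v|=|D^{1n}v|\lesssim|J|+\eta$ for $1\le n\le m$. The only first derivative of $J$
not yet estimated is $\partial^{m+1}v$. Apply $\partial$ to \eqref{rem}. Apart from
$t\,\partial^{m+1}v$, the resulting identity contains only the derivatives just estimated
and $\partial g_1$. As $|1/t|\lesssim1$, the claim follows.

\emph{Step 3: choice of $\xi$.} We impose
\[
v(x_0)=0,\qquad \partial v(x_0)=\dots=\partial^{m-1}v(x_0)=0,\qquad
\operatorname{Im}\big(t\,\partial^mv\big)(x_0)=0 .
\]
These are $1+2(m-1)+1=2m$ real linear conditions on $\xi\in\R^{2m+1}$, so they are met by
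some unit vector. At $x_0$, identity \eqref{rem} then reads $2t\,\partial^mv=g_1$. Hence
$|J(x_0)|\lesssim\eta$.

Choose $r=\tau^K/C$ so small that $B_r(x_0)\subset B$ and that $r$ times the constant in
\eqref{closed} is at most $1$. Gronwall's inequality along the radii gives
$|J|\lesssim\eta$ in $B_r(x_0)$. Thus $|w|=u|v|\lesssim\eta$ there.
\end{proof}

Next we show that smallness of $\Psi$ yields an inequality of Harnack type for $q$,
although no sign is assumed for $q$.

\begin{prop}\label{harnack}
If $|\Psi|\le\eta$ in $G$ for some $\eta\ge0$, then
\[
|q(x)|\le C\big(|q(y)|+\eta\big)^\theta\qquad\text{for all }x,y\in G .
\]
\end{prop}

\begin{proof}
Since $|q|\le 2M$, we may assume $\eta\le1$. By \eqref{Psi} and interpolation,
$\|\Psi\|_{C^{m-1}(G)}\le\eta_1:=C\eta^\theta$. Where $q\ne0$ we have
\[
\db^mu=-\sum_{k<m}\frac{a_{mk}}{a_{mm}}\db^ku+\frac{uq^{-m-1}\Psi}{a_{mm}} .
\]
Let $U=(D^{jk}u)_{0\le j,k\le m-1}$. Applying $\partial^j$ with $j\le m-1$ we obtain
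\[
|D^{jm}u|\le C|U|+C|q|^{-2m-1}\eta_1 .
\]
Because $u$ is real, $D^{mj}u$ obeys the same bound. All the other first derivatives of
components of $U$ are again components of $U$. Hence
\begin{equation}\label{ode}
|\nabla U|\le C|U|+C|q|^{-2m-1}\eta_1\qquad\text{in }G\cap\{q\neq0\}.
\end{equation}

Suppose that $\delta=|q(x)|>0$. Then $|U(x)|\le C\delta^{-2m}$. Join $x$ to $y$ by a path
in $G$ of length at most $C$. On any initial part of the path on which $q\ne0$ and
$|q|^{-2m-1}\eta_1\le1$, Gronwall's inequality and \eqref{ode} give
$u\le|U|\le C_1\delta^{-2m}$. Here $C_1$ is a fixed constant, chosen so that this bound
holds at $x$ in any case. On such a part of the path we therefore have
\[
|q|=u^{-2}\ge2\tau,\qquad \tau:=\delta^{4m}/(2C_1^2).
\]

If $\eta_1\le\tau^{2m+1}$, this shows that $|q|\ge2\tau$ along the path for as long as
$|q|\ge\tau$. By continuity, $|q(y)|\ge\tau$. Otherwise $\tau<\eta_1^{1/(2m+1)}$. In both
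cases $\delta^{4m}\le C\big(|q(y)|+\eta_1^{1/(2m+1)}\big)$, which proves the proposition.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{local}]
The common solutions satisfy $Aw=0$. If $\Psi(x_0)\neq0$, Proposition \ref{count} with
small $\tau$ gives a nontrivial combination of them that vanishes on a disc. This
contradicts \eqref{ucp} and linear independence. So $\Psi\equiv0$.

Apply Proposition \ref{harnack} with $\eta=0$, with $y$ a zero of $q$, and with
arbitrarily large $G\Subset\Omega$. We get $q\equiv0$. Then $hw=0$ for a nontrivial
solution $w$. Since $h$ is continuous, \eqref{ucp} gives $h\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
We may assume $0<\epsilon<1$.

\emph{Step 1: $Aw_i$ is small.} For $x\in G$ and $0<\tau\le\rho(x)$ we claim that
\begin{equation}\label{small}
\|Aw_i\|_{C^{2m-1}(B_{\tau/2}(x))}\le C\tau^{-K}\epsilon^\theta .
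\end{equation}
By Proposition \ref{direct}, $w_i$ and $\tilde w_i$ are bounded by $C\tau^{-K}$ in
$C^{2m+2}(B_{\tau/2}(x))$. By interpolation, $w_i-\tilde w_i$ is bounded by
$C\tau^{-K}\epsilon^\theta$ in $C^{2m}(B_{\tau/2}(x))$. Since
$Aw_i=\tilde L(w_i-\tilde w_i)$, we get $|Aw_i|\le C\tau^{-K}\epsilon^\theta$ on this
disc. On the other hand, the definition of $A$ shows that $Aw_i$ is bounded by
$C\tau^{-K}$ in $C^{2m}(B_{\tau/2}(x))$. A second interpolation gives \eqref{small}.

\emph{Step 2: $\Psi$ is small.} Let $x\in G$ and $\tau=\min\{|\Psi(x)|,\rho(x)\}$. If
$\tau>0$, take $\xi$, $r$ and $w$ from Proposition \ref{count}. Proposition \ref{lower}
and \eqref{small} give
\[
r^K/C\le\sup_{B_r(x)}|w|\le C\tau^{-K}\epsilon^\theta .
\]
As $r$ is bounded below by a power of $\tau$, we obtain
\[
\min\{|\Psi(x)|,\rho(x)\}\le\epsilon_1:=C\epsilon^\theta\qquad\text{for all }x\in G .
\]
We may assume $2\epsilon_1<R_0$, since otherwise $\epsilon\ge1/C$ and \eqref{main} is
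trivial. Then $|\Psi|\le\epsilon_1$ in $G$ outside the closed discs of radius
$\epsilon_1$ centred at the points $P_i$. The bound on $\nabla\Psi$ extends the estimate
to these discs. Thus
\begin{equation}\label{Psismall}
|\Psi|\le C\epsilon^\theta\qquad\text{in }G .
\end{equation}

\emph{Step 3: $q$ is small at $P_1$.} Apply $D^{m-1,m-2}$ to
$Aw_1=4q\,\partial\db w_1+\nabla q\cdot\nabla w_1-hw_1$. Outside the loaded points this
gives
\[
|q\,D^{m,m-1}w_1|\le|D^{m-1,m-2}Aw_1|+C\sum_{n\le2m-2}|\nabla^nw_1| .
\]
We use Lemma \ref{pole}, the bound $|\gamma_1|\ge1/C$ and the inequality
$|q(x)-q(P_1)|\le C|x-P_1|$. They yield
\[
\frac{|q(P_1)|}{|x-P_1|}\le C|D^{m-1,m-2}Aw_1(x)|+H(x),\qquad
\|H\|_{L^4(B_{R_0}(P_1))}\le C .
\]
Take the $L^4$ norm over the annulus $\tau<|x-P_1|<2\tau$, with $\tau\le R_0/2$. By
\eqref{small},
\[
|q(P_1)|\le C\big(\tau^{-K}\epsilon^\theta+\tau^{1/2}\big).
\]
The choice $\tau=\frac12R_0\epsilon^{\theta/(2K)}$ shows that
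$|q(P_1)|\le C\epsilon^\theta$, with a new $\theta$.

Now \eqref{Psismall} and Proposition \ref{harnack} with $y=P_1$ give
$|q|\le C\epsilon^\theta$ in $G$. By interpolation,
\begin{equation}\label{qsmall}
\|q\|_{C^1(G)}\le C\epsilon^\theta .
\end{equation}

\emph{Step 4: $h$ is small.} Let $x\in\Omega_\sigma$, and suppose that
$\tau=\min\{|h(x)|,\rho(x)\}$ is positive. On a disc
$B_{\tau/C}(x)\subset B_{\tau/2}(x)\subset G$ we have $|h|\ge\tau/2$ and
\[
hw_1=q\Delta w_1+\nabla q\cdot\nabla w_1-Aw_1 .
\]
By \eqref{schauder}, \eqref{small} and \eqref{qsmall}, it follows that
$|w_1|\le C\tau^{-K}\epsilon^\theta$ on this disc. Proposition \ref{lower} then gives
$\tau\le C\epsilon^\theta$. As in Step 2, the bound on $\nabla h$ takes care of the small
discs around the points $P_i$. Hence $|h|\le C\epsilon^\theta$ in $\Omega_\sigma$.
Together with \eqref{qsmall}, this proves \eqref{main}.
\end{proof}

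\section{Non-uniqueness}\label{sec-non}

\subsection{Two concentrated forces}

The tensors in the next theorem are arbitrary constant ones, so it applies in particular
to the model of \cite{AMRSV}. Its geometric hypothesis holds for any two distinct points
if $\Omega$ is a large enough disc centred at their midpoint.

\begin{theo}\label{two}
Let $\mathbb P,\mathbb Q$ be constant and satisfy \textit{i), ii)}. Let $\Omega$ be
invariant under $x\mapsto x^*=(-x_1,x_2)$. Let $P_1=(\ell,0)\in\Omega$ and $P_2=P_1^*$,
with $0<\ell<\dist(P_1,\partial\Omega)$, and fix a constant $p_0>0$. For every
sufficiently large constant $\kappa_0$ there is an infinite-dimensional linear space
$\mathcal X\subset C_c^\infty(\Omega)^2$ with the following property. The solutions
$w_i\in H^m_0(\Omega)$ of $L_{\kappa_0,p_0}w_i=\delta_{P_i}$ also satisfy
\[
L_{\kappa_0+h,\,p_0+q}\,w_i=\delta_{P_i},\qquad i=1,2,\qquad
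\text{for all }(h,q)\in\mathcal X .
\]
In particular, smooth positive foundations arbitrarily close to $(\kappa_0,p_0)$, and
different from it, produce the same two deflections.
\end{theo}

\begin{proof}
\emph{Step 1: a nondegenerate common zero.} We have $L_{\kappa_0,p_0}=b\,\Pi(-\Delta)$,
where $b>0$ and $\Pi$ is a monic real polynomial of degree $m$. Write
$\kappa_0=b\Lambda^{2m}$. Only the constant term $\Lambda^{2m}$ of $\Pi$ depends on
$\Lambda$. For large $\Lambda$ the roots of $\Pi$ are simple and equal to $-\mu_l^2$,
where
\[
\mu_l=\Lambda\omega_l+O(\Lambda^{-1}),\qquad
\{\omega_l\}=\{e^{\pm i\pi/4}\}\ \ (m=2),\qquad
\{\omega_l\}=\{e^{\pm i\pi/3},1\}\ \ (m=3).
\]
Let $\phi=\pi/4$ if $m=2$ and $\phi=\pi/3$ if $m=3$. By partial fractions, a fundamental
solution with pole at $P_1$ is
\[
\Phi(x)=\frac1{2\pi b}\sum_l\frac{K_0(\mu_lr)}{\Pi'(-\mu_l^2)},\qquad r=|x-P_1| ,
\]
where $K_0$ is the modified Bessel function. We use the expansion
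$K_0(\zeta)=\sqrt{\pi/(2\zeta)}\,e^{-\zeta}(1+O(|\zeta|^{-1}))$, which is valid for
$|\arg\zeta|\le\pi/2$ and may be differentiated \cite[\S10.40]{DLMF}. The conjugate pair
$\omega_l=e^{\pm i\phi}$ gives the leading term. Hence, uniformly for $r$ in compact
subsets of $(0,\infty)$,
\begin{equation}\label{asym}
\begin{aligned}
\Phi&=\mathcal E\,\big[\cos(\Lambda r\sin\phi-\psi)+O(\Lambda^{-1})\big],\\
\nabla\Phi&=-\Lambda\mathcal E\,\Big[\cos(\Lambda r\sin\phi-\psi-\phi)\,
\frac{x-P_1}{r}+O(\Lambda^{-1})\Big].
\end{aligned}
\end{equation}
Here $\mathcal E=c\,\Lambda^{3/2-2m}r^{-1/2}e^{-\Lambda r\cos\phi}$, and the constants
$c>0$, $\psi\in\R$ do not depend on $\Lambda$.

Fix $\ell<r_1<r_2<r_3<\dist(P_1,\partial\Omega)$, and $\chi\in C_c^\infty(\Omega)$ with
$\chi=1$ on $B_{r_3}(P_1)$. The function $w_1-\chi\Phi$ belongs to $H^m_0(\Omega)$, and
its image under $L_{\kappa_0,p_0}$ has $L^2$ norm
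$O(\Lambda^Ke^{-\Lambda r_3\cos\phi})$. The coercivity constant is independent of
$\Lambda$, so $w_1-\chi\Phi$ obeys the same bound in $H^m(\Omega)$. Move the term in
$\kappa_0$ to the right-hand side and use the interior $H^{2m}$ estimate. This gives the
same bound in $C^1(\overline{B_{r_2}(P_1)})$, with a larger $K$. Since $r_3>r_2$,
formulas \eqref{asym} hold for $w_1$ in place of $\Phi$ when $r_1\le r\le r_2$.

For large $\Lambda$, the function $w_1$ therefore changes sign on the segment
$\{x_1=0,\ x_2>0,\ r_1\le r\le r_2\}$. Let $Q$ be a zero of $w_1$ on it. At $Q$ the first
cosine in \eqref{asym} is $O(\Lambda^{-1})$, so the second has modulus
$\sin\phi+O(\Lambda^{-1})$. Both components of $Q-P_1$ are bounded away from zero. Thus
both components of $\nabla w_1(Q)$ are nonzero. By uniqueness $w_2(x)=w_1(x^*)$, and so
\[
w_1(Q)=w_2(Q)=0,\qquad
\det(\nabla w_1,\nabla w_2)(Q)=2\,\partial_{x_1}w_1(Q)\,\partial_{x_2}w_1(Q)\ne0 .
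\]

\emph{Step 2: closed orbits.} We use Poincar\'e's symmetry argument for centres. By Step
1, the formula $w_1+iw_2=\varrho\,e^{i(\vartheta+\pi/4)}$ defines smooth polar
coordinates $(\varrho,\vartheta)$ in a punctured neighbourhood of $Q$. In these
coordinates the reflection is $(\varrho,\vartheta)\mapsto(\varrho,-\vartheta)$, and
\[
V:=w_1\nabla w_2-w_2\nabla w_1=\varrho^2\nabla\vartheta .
\]
The orbits of $V$ are the graphs of the solutions of
\[
\frac{d\varrho}{d\vartheta}=f(\varrho,\vartheta):=
\frac{\nabla\varrho\cdot\nabla\vartheta}{|\nabla\vartheta|^2}.
\]
As $(w_1,w_2)$ is a local diffeomorphism, $|\nabla\varrho|\le C$ and
$|\nabla\vartheta|\ge1/(C\varrho)$. Hence $|f|\le C\varrho$. Moreover $f$ is
$2\pi$-periodic in $\vartheta$, and it is odd in $\vartheta$ because the reflection is an
isometry.

For small $I_0>0$, the solution with $\varrho(0)=I\in(0,I_0)$ thus exists on $[-\pi,\pi]$,
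is positive, and is even. In particular $\varrho(-\pi)=\varrho(\pi)$, so the orbit is
closed. These orbits fill a punctured neighbourhood of $Q$. On it, $I$ is a smooth
function with $\nabla I\ne0$ and $V\cdot\nabla I=0$.

\emph{Step 3: the perturbations.} The rotated gradient of $I$ is parallel to $V$, so
$\nabla^\perp I=q_0V$ with $q_0$ smooth and nowhere zero. For
$\varphi\in C_c^\infty((0,I_0))$ define
\[
q=\varphi(I)\,q_0,\qquad
h=\frac{w_1\dv(q\nabla w_1)+w_2\dv(q\nabla w_2)}{w_1^2+w_2^2},
\]
and extend both by zero. They belong to $C_c^\infty(\Omega)$, and the map
$\varphi\mapsto(h,q)$ is linear and injective. The field $qV=\varphi(I)\nabla^\perp I$ is
divergence free, that is,
\[
w_1\dv(q\nabla w_2)=w_2\dv(q\nabla w_1).
\]
It follows that $\dv(q\nabla w_i)=hw_i$ for $i=1,2$, which is the assertion.
\end{proof}

\subsection{Optimality of Theorem \ref{local}}

\begin{theo}\label{six}
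Let $m\in\{2,3\}$ and $\Omega=B_2(0)$. There are isotropic, strongly convex tensors with
polynomial entries, and two different positive pairs $(\kappa,p)$,
$(\tilde\kappa,\tilde p)$ of class $C^{10}(\overline\Omega)$, such that:
\begin{itemize}
\item the two pairs coincide outside $B_1(0)$;
\item the equations $Lw=0$ and $\tilde Lw=0$ have $2m$ linearly independent common
solutions in $\Omega$.
\end{itemize}
\end{theo}

\begin{proof}
Write $s=|z|^2$ and $\Box=\partial\db$, and let primes denote derivatives in $s$.
Consider the complex polynomials
\[
W_0=z^{22},\qquad W_1=z^{17}\Big(s-\frac35\Big),\qquad
W_2=z^{13}\Big(s^2-\frac{15}{14}s+\frac5{18}\Big),
\]
which are disc polynomials of Zernike type. Let $(n_0,n_1,n_2)=(22,17,13)$. The operator
$(1-s)\Delta-24\,x\cdot\nabla+528$ maps $z^ns^j$ to
\[
4j(n+j)z^ns^{j-1}+\big[528-4j(n+j)-24(n+2j)\big]z^ns^j ,
\]
and so it annihilates $W_0,W_1,W_2$. Hence
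\begin{equation}\label{zern}
\dv(q\nabla W_j)=hW_j\ \text{ in }\R^2,\qquad q=(1-s)_+^{12},\quad h=-528(1-s)_+^{11}.
\end{equation}

Take $\kappa=p=1$, and $(\tilde\kappa,\tilde p)=(1,1)-10^{-3}(h,q)$. It suffices to find
polynomials $c_{jk}(s)$, positive on $[0,4]$, such that $LW_j=0$ for $0\le j\le m-1$. By
\eqref{zern} we then also have $\tilde LW_j=0$. The real and imaginary parts of these
$W_j$ are $2m$ independent common solutions.

\emph{The case $m=2$.} Since $\db^2W_j=0$ for $j=0,1$, formula \eqref{Lc} gives
\[
LW_j=\db^2(c_{20}\partial^2W_j)+\Box(c_{11}\Box W_j)-\Delta W_j+W_j .
\]
Thus $LW_0=z^{22}(462c_{20}''+1)$, which vanishes for $c_{20}=-s^2/924$. Next, $LW_1$
equals $18\,\Box(c_{11}z^{17})$ plus $z^{17}$ times a known real polynomial in $s$.
Because
\begin{equation}\label{box}
\Box(z^ns^{j+1})=(j+1)(n+j+1)z^ns^j ,
\end{equation}
we can choose a polynomial $c_{11}$ so that $LW_1=0$. Adding large constants to $c_{20}$
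and $c_{11}$ makes them positive. This does not change $LW_j$, since $\Box^2W_j=0$.

\emph{The case $m=3$.} Take $c_{20}=1$. Since $\db^3W_j=0$, formula \eqref{Lc} gives
\[
LW_j=\Box\Big[c_{11}\Box W_j-\tfrac12\dv(c_{21}\nabla\Box W_j)\Big]+\mathcal RW_j,
\]
where $\mathcal RW=-\db^3(c_{30}\partial^3W)+2\Box^2W-\Delta W+W$. In particular
$LW_0=z^{22}(1-9240c_{30}''')$, which vanishes for $c_{30}=s^3/55440$.

With this choice, $\mathcal RW_j$ is $z^{n_j}$ times a real polynomial in $s$ of degree
at most $j$. By \eqref{box}, $\mathcal RW_j=-\Box(z^{n_j}g_j)$ for a real polynomial
$g_j(s)$ of degree at most $j+1$. Now $\Box W_1=18z^{17}$, $\Box W_2=15z^{13}(2s-1)$, and
\[
\tfrac12\dv\big(c(s)\nabla(z^nf(s))\big)
=z^n\big[2c\,(sf''+(n+1)f')+c'(nf+2sf')\big].
\]
Therefore $LW_1=LW_2=0$ provided that the two equations
\begin{equation}\label{sys}
c_{11}-17c_{21}'=\frac{g_1}{18},\qquad
(2s-1)c_{11}-56c_{21}-(30s-13)c_{21}'=\frac{g_2}{15}
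\end{equation}
hold up to additive constants. Eliminating $c_{11}$ leaves
\[
4(s-1)c_{21}'-56c_{21}=\frac{g_2}{15}-(2s-1)\frac{g_1}{18}.
\]
The right-hand side has degree at most $3$. On polynomials of degree at most $3$ the
operator on the left is triangular, with nonzero diagonal entries $4j-56$. So
\eqref{sys} has a polynomial solution.

It remains to obtain positivity. For $(c_{21},c_{11})=(s,43)$ the left-hand sides of
\eqref{sys} are the constants $26$ and $-30$. Adding a large multiple of this pair makes
$c_{11}$ positive on $[0,4]$ and preserves $LW_j=0$. We then add large constants to
$c_{21}$ and $c_{30}$, which again preserves $LW_j=0$ because $\Box^3W_j=0$.
\end{proof}

Multiply these $2m$ solutions by a cutoff function in $C_c^\infty(\Omega)$ that equals
$1$ near $\overline{B_1(0)}$. We obtain $2m$ independent distributed loads, supported
away from the set where the foundations differ, whose clamped deflections are the same
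for both foundations. For $m=3$ this example uses general isotropic tensors as in
\textit{i)}. We do not claim that they obey the additional constitutive relations of
\cite{AMRSV}.

\section{Concluding remarks}

The two-force problem raised in \cite{AMRSV} has a negative answer. The obstruction is a
family of closed orbits around a point where the nodal lines of the two deflections
cross. Uniqueness and H\"older stability are restored by a number of forces that depends
only on the order of the equation, wherever the forces are placed.

Two questions remain open. The first is the least number of \emph{concentrated} forces
that works for all plates and all positions. By Theorems \ref{stab} and \ref{two} it lies
between $3$ and $7$ for nanoplates, and between $3$ and $5$ for plates. Theorem \ref{six}
shows that an improvement of the upper bound must use more than the linear independence
of the deflections and the agreement of $p$ and $\tilde p$ at one point.

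The second question is regularity. We assume bounds in $C^{2m+1}$, whereas the results of
\cite{AMRV,AMRSV} for one coefficient allow $\kappa\in L^\infty\cap H^s$. The division in
Proposition \ref{count} differentiates the unknown coefficients, and we do not know
whether Theorem \ref{stab} extends to discontinuous foundations.

\end{document}
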